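\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\p}{\partial}
\newcommand{\pj}{\partial_J}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\Rz}{\mathcal R_\zeta}
\newcommand{\Har}{\mathcal H}
\newcommand{\C}{\mathbf C}
\newcommand{\Qu}{\mathbf H}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\g}{\mathfrak g}
\newcommand{\gc}{\mathfrak g_{\mathbf C}}
\newcommand{\ee}{\mathfrak e}
\newcommand{\nn}{\mathfrak n}
\newcommand{\ab}{\mathfrak a}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf THE QUATERNIONIC CALABI PROBLEM ON QUOTIENTS OF LIE GROUPS AND FOR AMENABLE HOLONOMY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
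We prove the Alesker--Verbitsky conjecture, in every dimension and for arbitrary data, on compact quotients of Lie groups with a left-invariant hypercomplex structure, and on compact manifolds with amenable Obata holonomy.
\end{abstract}

\section{Introduction}

Let $(M,I,J,K)$ be a compact connected hypercomplex manifold of real dimension $4n$. A hyperhermitian metric $g$ on $M$ determines a $(2,0)$-form $\Omega$ on $(M,I)$, and $g$ is called HKT if $\p\Omega=0$. Given $F\in C^\infty(M)$, we study the quaternionic Monge--Amp\`ere equation
\begin{equation}\label{qma}
(\Omega+\p\pj\varphi)^n=e^F\,\Omega^n,\qquad \Omega+\p\pj\varphi>0 .
\end{equation}
Suppose that $g$ is HKT and that $(M,I)$ carries a nowhere vanishing holomorphic $(2n,0)$-form $\Theta$. Alesker and Verbitsky \cite{AV} conjectured that (\ref{qma}) then has a smooth solution whenever
\begin{equation}\label{normal}
\int_M(e^F-1)\,\Omega^n\wedge\bar\Theta=0 .
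\end{equation}
This is the Calabi conjecture of HKT geometry. It would allow one to prescribe the volume form of an HKT metric, and in particular to deform $g$ to a balanced HKT metric \cite{V3}.

\medskip
The $C^0$ estimate for (\ref{qma}) is known in general \cite{AV,AS,S}, and the obstacle is the second order estimate. Alesker \cite{A} obtained it on flat hyperk\"ahler manifolds, and Dinew and Sroka \cite{DS} on all compact hyperk\"ahler manifolds; see \cite{BGV} for a parabolic proof. The basic non-hyperk\"ahler manifolds to which the conjecture applies are nilmanifolds \cite{BDV} and solvmanifolds \cite{BF}. Gentili and Vezzoni solved the equation on $8$-dimensional $2$-step nilmanifolds for data invariant under a $3$-torus \cite{GV1}, and on foliated manifolds for data which are basic for an HKT foliation of corank $4$ \cite{GV2}. Recently Gentili, Trusiani and Vezzoni \cite{GTV} constructed continuous solutions on locally flat HKT manifolds.

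\medskip
Here we obtain smooth solutions with no hyperk\"ahler metric and no symmetry of the data. Let $\nabla$ be the Obata connection, the unique torsion-free connection preserving $I,J,K$. We say that $M$ has \emph{amenable holonomy} if the Zariski closure of the holonomy group of $\nabla$ is amenable, that is, if its Lie algebra has a compact Levi factor.

\begin{theorem}\label{main}
Let $(M,I,J,K,g)$ be a compact connected HKT manifold with a nowhere vanishing holomorphic $(2n,0)$-form $\Theta$. Assume one of the following.
\begin{enumerate}
\item[\rm(a)] $M$ has amenable holonomy.
\item[\rm(b)] $M=\Gamma\backslash G$ is the quotient of a Lie group by a discrete subgroup, and $I,J,K$ are left-invariant.
\end{enumerate}
Then for every $F\in C^\infty(M)$ satisfying (\ref{normal}), equation (\ref{qma}) has a smooth solution, unique up to an additive constant.
\end{theorem}

In (b), neither $g$ nor $F$ has to be invariant. The conjecture therefore holds for all invariant hypercomplex structures on nilmanifolds and solvmanifolds. Case (a) contains the theorem of \cite{DS}, where the holonomy is relatively compact. It also contains all manifolds with virtually solvable holonomy, for example the locally flat ones with virtually solvable fundamental group. We do not prove the conjecture in full generality; Remark \ref{open} describes what is left.

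\medskip
The proof has an analytic part and a geometric part. By a \emph{unitary flag} we mean a filtration
\begin{equation}\label{flag}
0=E_0\subset E_1\subset\cdots\subset E_r=TM
\end{equation}
by $\nabla$-parallel quaternionic subbundles, such that each $E_i/E_{i-1}$ has a parallel hyperhermitian metric.

\begin{theorem}\label{estimate}
Let $(M,I,J,K,g)$ be a compact connected hyperhermitian manifold with a unitary flag. Then every smooth solution of (\ref{qma}) satisfies
\begin{equation}\label{c2}
C^{-1}\Omega\le\Omega+\p\pj\varphi\le C\,\Omega ,
\end{equation}
where $C$ depends only on $(M,I,J,K,g)$ and $\|F\|_{C^2}$. For every $F\in C^\infty(M)$ there is a unique constant $b$ such that (\ref{qma}), with $F+b$ in place of $F$, has a smooth solution. The solution is unique up to an additive constant.
\end{theorem}

\begin{theorem}\label{structure}
Under the assumptions of Theorem \ref{main}, a finite Galois cover of $M$ has a unitary flag.
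\end{theorem}

The proof of Theorem \ref{estimate} has some resemblance to the method of Phong, Picard and Zhang \cite{PPZ} for complex Hessian equations, which builds on \cite{GRW}. They apply the maximum principle to the logarithm of a power sum $P_m$ of the eigenvalues. The bad third order terms are absorbed by the positive terms of the twice differentiated equation, after indices have been exchanged by a Codazzi relation. For (\ref{qma}) the positive terms cover only half of the term produced by the logarithm, as observed in \cite{DS}. We therefore spend them differently. We take $P_1$, computed with respect to an auxiliary metric which is almost parallel, and use the positive terms to absorb the third order terms created by that metric. The term produced by the logarithm is cancelled by a convex function of $\varphi$. This leaves only a small multiple of the trace of the linearized operator to control the remaining errors, but a unitary flag makes those errors as small as we wish.

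For Theorem \ref{structure} we use Verbitsky's Hodge theory \cite{V1}, applied to the tautological $1$-form with values in $T^{1,0}M$. In case (b) the proof also shows that the Lie algebra is solvable, and is obtained from a nilpotent Lie algebra with abelian hypercomplex structure by twisting the bracket with a torus of automorphisms. The nilpotent case of this statement is due to Barberis, Dotti and Verbitsky \cite{BDV}.

\section{Preliminaries}

Write $I_0={\rm Id}$, $I_1=I$, $I_2=J$, $I_3=K$. A tensor with two upper or two lower indices is called \emph{invariant} if it is fixed by all the $I_c$. For a bilinear form $S$ we set $\Pi S=\frac14\sum_cS(I_c\,\cdot,I_c\,\cdot)$. Throughout, $e_k$ is a real local frame and $e^k$ is its dual.

Types of forms refer to $I$, and $J$ acts on forms by composition in each argument. For a complex $1$-form $\sigma$ and a $(p,0)$-form $\xi$ we put
\[
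\sigma'=\sigma^{1,0},\qquad \sigma''=J^{-1}\sigma^{0,1},\qquad \xi^\dagger=J^{-1}\bar\xi .
\]
Both $\sigma'$ and $\sigma''$ have type $(1,0)$, and
\begin{equation}\label{rotate}
\big((\sigma\circ I)',(\sigma\circ I)''\big)=\ii(\sigma',-\sigma''),\qquad
\big((\sigma\circ J)',(\sigma\circ J)''\big)=(-\sigma'',\sigma').
\end{equation}
If $\alpha\neq0$ is real, then $\alpha'^\dagger=\alpha''$ and $\alpha''^\dagger=-\alpha'$, and these two forms are linearly independent. For $\zeta\in\C$, let $\Rz:\Lambda^*_\C\to\Lambda^{*,0}$ be the algebra homomorphism with $\Rz\sigma=\sigma'+\zeta\sigma''$. A $2$-form $\omega$ is invariant if and only if $\Rz\omega=0$ for all $\zeta$. Indeed, the three coefficients of $\Rz\omega$ vanish exactly when $\omega$ has type $(1,1)$ and is fixed by $J$.

Since $\nabla$ is torsion-free, the operators $\p$ and $\pj=J^{-1}\bar\p J$ on $(p,0)$-forms are
\begin{equation}\label{ops}
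\p=\sum (e^k)'\wedge\nabla_k,\qquad \pj=\sum (e^k)''\wedge\nabla_k .
\end{equation}
It follows that
\begin{equation}\label{rules}
\Rz\, d=(\p+\zeta\pj)\Rz,\qquad (\p\xi)^\dagger=\pj\xi^\dagger,\qquad (\pj\xi)^\dagger=-\p\xi^\dagger .
\end{equation}
To a symmetric form $S$ we associate $\Omega_S=\sum S_{kl}(e^k)'\wedge(e^l)''=\Omega_{\Pi S}$. This identifies invariant symmetric forms with $(2,0)$-forms fixed by $\dagger$. We normalize $\Omega=\Omega_g$, which agrees with the other usual conventions up to a constant factor. Then $\p\pj\varphi=\Omega_{\nabla^2\varphi}$, and simultaneous diagonalization turns (\ref{qma}) into
\begin{equation}\label{real}
\log\det h=\log\det g+4F,\qquad h=g+\Pi\nabla^2\varphi>0 .
\end{equation}
We shall use Sroka's estimate \cite[Theorem 1.1]{S}: on any compact connected hyperhermitian manifold, ${\rm osc}\,\varphi$ is bounded in terms of $(M,I,J,K,g)$ and $\sup F$.

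\medskip
The curvature $R(X,Y)$ of $\nabla$ commutes with $I,J,K$, and it is a standard fact that it is an invariant $2$-form. The next lemma provides the substitute for the Codazzi relation.

\begin{lemma}\label{codazzi}
Let $w=\Pi\nabla^2u$, and let $a,b\in S^2T_xM$ be invariant. Then
\begin{equation}\label{cod}
a^{kl}\nabla_jw_{kl}=4a^{kl}\nabla_kw_{jl},\qquad
a^{ij}b^{kl}\nabla_i\nabla_jw_{kl}=a^{ij}b^{kl}\nabla_k\nabla_lw_{ij}.
\end{equation}
\end{lemma}
{\it Proof.} Let $c\neq0$. The tensor $a^{kl}e_k\otimes I_ce_l$ is skew, and it changes sign under a complex structure anticommuting with $I_c$. As $R$ is invariant,
\begin{equation}\label{r1}
a^{kl}R(e_k,I_ce_l)=0 .
\end{equation}
Contracting the first Bianchi identity with the same skew tensor now gives $2a^{kl}R(X,e_k)I_ce_l=0$, that is,
\begin{equation}\label{r2}
a^{kl}R(X,e_k)e_l=0 .
\end{equation}
We have $4a^{kl}(\nabla_kw)(X,e_l)=\sum_ca^{kl}\nabla^3u(e_k,I_ce_l,I_cX)$. By the Ricci identity and (\ref{r1}), the terms with $c\ne0$ vanish. By (\ref{r2}),
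\begin{equation}\label{r3}
a^{kl}\nabla_k\nabla_j\nabla_lu=a^{kl}\nabla_j\nabla_k\nabla_lu=a^{kl}\nabla_jw_{kl}.
\end{equation}
This proves the first identity. Since $\Pi$ is parallel, (\ref{r3}) may be differentiated. The two sides of the second identity therefore differ by
\[
a^{ij}b^{kl}(\nabla_i\nabla_k-\nabla_k\nabla_i)\nabla_j\nabla_lu
=-a^{ij}b^{kl}\big\{\nabla^2u(R(e_i,e_k)e_j,e_l)+\nabla^2u(e_j,R(e_i,e_k)e_l)\big\},
\]
which is zero by (\ref{r2}). Q.E.D.

\section{The $C^2$ estimate}

This section contains the proof of Theorem \ref{estimate}. We first construct the auxiliary metric by rescaling a filtration, a device familiar from extensions of nef bundles \cite{DPS}.

\begin{lemma}\label{almost}
If $M$ has a unitary flag, then for each $\e\in(0,1)$ there is a positive definite invariant section $\theta$ of $S^2TM$ such that
\begin{equation}\label{small}
|\nabla_X\theta|_\theta\le\e|X|_g,\qquad |\nabla^2_{X,X}\theta|_\theta\le\e|X|_g^2
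\end{equation}
for all $X$. Here $|\cdot|_\theta$ is the tensor norm of the metric $\theta^{-1}$.
\end{lemma}
{\it Proof.} Choose a smooth quaternionic splitting $TM=\bigoplus V_i$ of (\ref{flag}). Then $\nabla=D+N$, where $D$ preserves each $V_i\cong E_i/E_{i-1}$ and its metric $\gamma_i$, and $N_XE_i\subset E_{i-1}$. Also $(\nabla_XN)_YE_i\subset E_{i-1}$, because the flag is parallel. For the metric $\theta^{-1}=\sum t^{-2i}\gamma_i$ with $t<1$, these two endomorphisms have norms at most $Ct|X|_g$ and $Ct|X|_g|Y|_g$. Since
\[
\nabla_X\theta=N_X\cdot\theta,\qquad \nabla^2_{X,X}\theta=(\nabla_XN)_X\cdot\theta+N_X\cdot N_X\cdot\theta,
\]
it suffices to take $t$ small. Q.E.D.

\medskip
Let $\varphi$ solve (\ref{real}), and set
\[
\mathcal L=h^{ij}\nabla_i\nabla_j,\qquad \F=h^{ij}g_{ij},\qquad P=\theta^{kl}h_{kl},\qquad v=\varphi-\inf\varphi+1 .
\]
The $C^0$ estimate gives $1\le v\le B$, where $B$ does not depend on $\e$. The arithmetic-geometric mean inequality gives $\F\ge C^{-1}$. Constants which may also depend on $\e$ are written $C_\e$. Our test function is
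\begin{equation}\label{test}
\Phi=\log P-\log v .
\end{equation}

\subsection{Absorbing the Third Order Terms}

\begin{lemma}\label{third}
We have $\mathcal LP\ge-(17\e P+C_\e)\F$.
\end{lemma}
{\it Proof.} At a given point, choose a basis in which $\theta^{kl}=\delta_{kl}$ and $h_{kl}=\lambda_k\delta_{kl}$. Then $P=\sum\lambda_l$ and $\F=\sum|e_j|_g^2/\lambda_j$. Put
\[
Q=\sum_{j,k,l}\frac{(\nabla_kh_{jl})^2}{\lambda_j\lambda_l}.
\]
We estimate the three terms in
\[
\mathcal LP=\theta^{kl}h^{ij}\nabla_i\nabla_jh_{kl}+2h^{ij}\nabla_i\theta^{kl}\,\nabla_jh_{kl}+h_{kl}\,h^{ij}\nabla_i\nabla_j\theta^{kl}.
\]
Two derivatives of (\ref{real}) give $\theta^{kl}h^{ij}\nabla_k\nabla_lh_{ij}\ge Q-C_\e$. By the second identity in (\ref{cod}), applied to $w=h-g$,
\begin{equation}\label{t1}
\theta^{kl}h^{ij}\nabla_i\nabla_jh_{kl}\ge Q-C_\e\F .
\end{equation}
For each $i$ the tensor $\nabla_i\theta$ is symmetric and invariant, so the first identity in (\ref{cod}) applies to it. Using (\ref{small}), we find
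\begin{align}
2h^{ij}\nabla_i\theta^{kl}\,\nabla_jh_{kl}
&\ge 8\sum_{j,k,l}\frac1{\lambda_j}\nabla_j\theta^{kl}\,\nabla_kh_{jl}-C_\e\F\nonumber\\
&\ge-Q-16\sum_{j,k,l}\frac{\lambda_l}{\lambda_j}(\nabla_j\theta^{kl})^2-C_\e\F
\ \ge\ -Q-16\e^2P\F-C_\e\F .\label{t2}
\end{align}
The last term equals $\sum_{j,l}\frac{\lambda_l}{\lambda_j}\nabla_j\nabla_j\theta^{ll}$, which is at least $-\e P\F$. Adding (\ref{t1}) and (\ref{t2}) proves the lemma. Q.E.D.

\subsection{Completing the Proof of Theorem \ref{estimate}}

Fix $\e=1/(68B)$. At a maximum point $x_0$ of $\Phi$ we have $dP/P=dv/v$, so the gradient terms in $\mathcal L\Phi$ cancel. Since $\mathcal Lv=4n-\F$,
\[
0\ge\frac{\mathcal LP}{P}-\frac{\mathcal Lv}{v}\ge\Big(\frac{3}{4B}-\frac{C_\e}{P}\Big)\F-4n .
\]
Hence $P(x_0)\le4BC_\e$ or $\F(x_0)\le8nB$. In the second case $h\ge g/(8nB)$ at $x_0$, and (\ref{real}) bounds $h(x_0)$ from above. In both cases $P(x_0)\le C$, so $P\le BC$ on $M$. Together with (\ref{real}), this gives (\ref{c2}).

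For the higher estimates we argue as in \cite{TWWY}. By (\ref{c2}), $g^{ij}\nabla_i\nabla_j\varphi$ is bounded, so $\varphi$ is bounded in $C^{1,1/2}$. In a chart we can thus write $h=S(x)+\Pi_x(\varphi_{x_ix_j})$, with $S$ bounded in $C^{1/2}$. Moreover
\[
\log\det h=\min_{C^{-1}\le A\le C}\big\{\tr(A^{-1}h)+\log\det A-4n\big\},
\]
where $A$ runs over real symmetric matrices. This exhibits (\ref{real}) as a concave, uniformly elliptic equation with H\"older coefficients. The Evans--Krylov--Caffarelli estimates \cite[Theorems 6.6 and 8.1]{CC} bound $\varphi$ in some $C^{2,\alpha}$, and Schauder theory bounds all its derivatives.

Now consider (\ref{qma}) with exponent $tF+b_t$, for $0\le t\le1$. Evaluation at the extrema of $\varphi$ gives $|b_t|\le\sup|F|$, so the set of $t$ for which a solution $(\varphi,b_t)$ exists is closed. The operator $\mathcal L$ has index zero. By the maximum principle, its kernel consists of the constants and its image does not contain $1$. Hence $(\psi,c)\mapsto\mathcal L\psi-4c$ is onto, and the set is also open. It contains $0$, and so it contains $1$. Finally, comparing two solutions at the extrema of their difference shows that they have the same $b$. The strong maximum principle then shows that the difference is constant. Q.E.D.

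\section{Existence of unitary flags}

We now prove Theorem \ref{structure}. By a theorem of Verbitsky \cite{V2}, a compact HKT manifold with holomorphically trivial canonical bundle has Obata holonomy in $SL(n,\Qu)$. After multiplication by a constant, $\Theta$ is therefore parallel, and is a positive multiple of $\Omega^n$ at each point. This holonomy condition and the HKT condition are preserved when the triple $(I,J,K)$ is rotated by $SO(3)$. Since $SL(1,\Qu)$ is compact, we may assume $n\ge2$.

\subsection{Hodge Theory}

For a $(2n,0)$-form $\omega$ write $\int_\Theta\omega=\int_M\omega\wedge\bar\Theta$, with the orientation for which $\int_\Theta\Theta>0$. By (\ref{ops}) and the divergence theorem for the parallel volume form $\Theta\wedge\bar\Theta$, the functional $\int_\Theta$ vanishes on $\p$-exact and on $\pj$-exact forms. We refer to this as Stokes' theorem. Note that $\p\Omega=\pj\Omega=0$.

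We need three pointwise facts. Let $\xi$ and $\omega$ have types $(1,0)$ and $(2,0)$, and let $\alpha\ne0$ be a real covector. Diagonalizing forms fixed by $\dagger$ with respect to $\Omega$, we obtain, with positive dimensional constants $c$,
\begin{align}
\xi\wedge\xi^\dagger\wedge\Omega^{n-1}&=c\,|\xi|^2\,\Omega^n,\label{p1}\\
\omega\wedge\omega^\dagger\wedge\Omega^{n-2}&=-c\,|\omega|^2\,\Omega^n\qquad\text{if }\ \omega\wedge\Omega^{n-1}=0,\label{p2}\\
\alpha'\wedge\alpha''\wedge\xi\wedge\xi^\dagger\wedge\Omega^{n-2}&=c\,|\alpha|^2|\xi^\perp|^2\,\Omega^n .\label{p3}
\end{align}
Here $\xi^\perp$ is the part of $\xi$ orthogonal to $\alpha'$ and $\alpha''$. For (\ref{p2}), write $\omega=\omega_1+\ii\omega_2$ with $\omega_j^\dagger=\omega_j$, so that $\omega\wedge\omega^\dagger=\omega_1^2+\omega_2^2$.

Let $V$ be a complex vector bundle with a connection $D$ whose curvature is invariant. Formula (\ref{ops}) defines $\p$ and $\pj$ on the space $A^p(V)$ of $V$-valued $(p,0)$-forms. The rules (\ref{rules}) remain valid, with $\dagger:A^p(V)\to A^p(\bar V)$, and they give $(\p+\zeta\pj)^2=0$ for all $\zeta$. If $D$ is also unitary, we call it a \emph{unitary instanton}, and products $\xi\wedge\eta^\dagger$ include the pairing of $V$ with $\bar V$. The following lemma is a consequence of the K\"ahler identities of \cite{V1}; we give a direct proof.

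\begin{lemma}\label{hodge}
Let $D$ be a unitary instanton on $V$, and let $\xi\in A^1(V)$ satisfy $\p\pj\xi=0$. Then $\pj(\xi+\p s)=0$ for some $s\in A^0(V)$. The same holds with $\p$ and $\pj$ interchanged.
\end{lemma}
{\it Proof.} By (\ref{p1}), $(\xi,\eta)=\int_\Theta\xi\wedge\eta^\dagger\wedge\Omega^{n-1}$ is an $L^2$ inner product on $A^1(V)$. For $t\in A^0(V)$, Stokes' theorem gives
\begin{equation}\label{adjoint}
(\xi,\p t)=\int_\Theta\pj\xi\wedge t^\dagger\,\Omega^{n-1}.
\end{equation}
As $\p$ has injective symbol on $A^0(V)$, we can choose $s$ so that $\xi_0=\xi+\p s$ is orthogonal to $\p A^0(V)$. Then $\omega=\pj\xi_0$ satisfies $\omega\wedge\Omega^{n-1}=0$. Also $\p\omega=0$ and $\omega^\dagger=-\p\xi_0^\dagger$. So $\int_\Theta\omega\wedge\omega^\dagger\wedge\Omega^{n-2}=0$, and $\omega=0$ by (\ref{p2}). For the last statement, apply this to $\xi^\dagger$. Q.E.D.

\medskip
Define
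\[
\Har(D)=\{\xi\in A^1(V):\ \p\xi=\pj\xi=0\}.
\]
This is the kernel of an operator with injective symbol, so it is finite dimensional. Let $\mathcal K(D)$ be the space of $V$-valued $1$-forms $\sigma$ such that $d^D(\sigma\circ q)$ is invariant for all $q\in\Qu$. The form $d^D\sigma$ is invariant if and only if $(\p+\zeta\pj)(\sigma'+\zeta\sigma'')=0$ for all $\zeta$. By (\ref{rotate}), $\Qu\otimes\C$ acts on pairs $(\sigma',\sigma'')$ as the full algebra of $2\times2$ matrices. Hence
\begin{equation}\label{KH}
\sigma\in\mathcal K(D)\iff\sigma',\sigma''\in\Har(D).
\end{equation}
In particular, $\dim\Har(D)$ does not change when $(I,J,K)$ is rotated.

For $\eta\in A^1(T^{1,0}M)$, let $\det\eta=\eta^1\wedge\cdots\wedge\eta^{2n}$, with components taken in a frame on which $\Theta$ equals $1$. The identity map is an element $\iota\in A^1(T^{1,0}M)$ with $\det\iota=\Theta$, and $\p^\nabla\iota=0$ because $\nabla$ is torsion-free. Since $\Theta$ is parallel, Stokes' theorem gives
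\begin{equation}\label{radiance}
\int_\Theta\det(\iota+\p^\nabla y)=\int_\Theta\Theta>0
\end{equation}
for every $(1,0)$-vector field $y$. This is modelled on the use of the radiance obstruction in affine geometry by Goldman and Hirsch \cite{GH}.

\subsection{Amenable Holonomy}

Assume (a). After passing to a finite Galois cover, the holonomy lies in the identity component $\mathbf G$ of its Zariski closure. Take a composition series of $T_xM$ as a quaternionic representation of $\mathbf G$. On each irreducible factor the image of $\mathbf G$ is reductive, with compact semisimple part. By Schur's lemma, its center lies in a field isomorphic to $\mathbf R$ or $\C$. The image is therefore contained in the product of the positive scalars with a compact group.

We obtain a parallel filtration (\ref{flag}) such that the connection induced on $V_i=E_i/E_{i-1}$ is
\[
D_i+\alpha_i\,{\rm Id},
\]
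where $D_i$ preserves a hyperhermitian metric and $\alpha_i$ is a real $1$-form. The curvature of $D_i$ and the form $d\alpha_i$ are invariant, since $R$ is. A conformal change of the metric adds an arbitrary exact form to $\alpha_i$. We shall show that one can achieve $\alpha_i=0$.

We have $\p\alpha_i'=0$ and $\pj\alpha_i'=-\p\alpha_i''=(\pj\alpha_i')^\dagger$. By Lemma \ref{hodge}, $\pj\alpha_i'=\p\pj s$ for some function $s$, and by the second relation we may take $s$ real. After adding $ds$ to $\alpha_i$, both $\alpha_i'$ and $\alpha_i''$ are closed under $\p$ and $\pj$. Let $4k_i$ be the rank of $V_i$. As $M$ has a parallel volume form, $\sum k_i\alpha_i=du$ for some $u$. Then $\p\pj u=0$, so $u$ is constant by the maximum principle, and
\begin{equation}\label{trace}
\sum k_i\alpha_i=0 .
\end{equation}
By (\ref{KH}), $d(\alpha_i\circ L)$ is invariant for every unit imaginary quaternion $L$. Thus
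\[
D^L=\bigoplus_i\big(D_i-\ii\alpha_i\circ L\big)
\]
is a unitary instanton on $\bigoplus V_i\otimes\C$. We rotate $(I,J,K)$ so that $\dim\Har(D^L)$ is smallest at $L=I$. In the rest of this subsection, $\p$ and $\pj$ refer to $D^I$. A quaternionic splitting of the filtration identifies $T^{1,0}M$ with the $D^I$-parallel subbundle $\bigoplus V_i^{1,0}$.

\begin{lemma}\label{frame}
There is $\eta\in A^1(T^{1,0}M)$ with $\p\eta=\pj\eta=0$ and $\int_\Theta\det\eta>0$.
\end{lemma}
{\it Proof.} We fix a gauge step by step, as in the deformation theory of Goldman and Millson \cite{GM}. Since $(-\ii\alpha_i\circ I)'=\alpha_i'$, we have $\p^\nabla=\p+N$, with $N$ strictly upper triangular. Append the trivial line bundle as an $(r+1)$-st summand, and put
\[
\hat N=\begin{pmatrix}N&\iota\\0&0\end{pmatrix}=\sum_{m\ge1}N_m ,
\]
where $N_m$ lowers the index of a summand by $m$. The relations $(\p^\nabla)^2=0$ and $\p^\nabla\iota=0$ say that $(\p+\hat N)^2=0$, that is,
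\[
\p N_m=-\sum_{l<m}N_l\wedge N_{m-l}.
\]
Suppose that $\pj N_l=0$ for all $l<m$. Then $\p\pj N_m=0$. Lemma \ref{hodge} gives an endomorphism $s$, lowering the index by $m$, with $\pj(N_m+\p s)=0$. Conjugating $\p+\hat N$ by $1+s$ replaces $N_m$ by $N_m+\p s$ and does not affect $N_l$ for $l<m$. After $r$ steps, all the entries are $\pj$-closed.

The total gauge transformation has the form $\left(\begin{smallmatrix}u&y\\0&1\end{smallmatrix}\right)$ with $u$ unipotent. The new last column is $\tilde\eta=u^{-1}(\iota+\p^\nabla y)$. Hence $\pj\tilde\eta=0$, and $\int_\Theta\det\tilde\eta>0$ by (\ref{radiance}). By Lemma \ref{hodge}, some $\eta=\tilde\eta+\pj t$ is also $\p$-closed. By (\ref{trace}), $D^I$ preserves $\Theta$, so Stokes' theorem gives $\int_\Theta\det\eta=\int_\Theta\det\tilde\eta$. Q.E.D.

\medskip
We next differentiate in $L$, in the manner of the generic vanishing theorem of Green and Lazarsfeld \cite{GL}. Let $L_t=I\cos t+J\sin t$. The dimension of $\Har(D^{L_t})$ is upper semicontinuous and minimal at $t=0$, so it is constant for small $t$. By elliptic theory, $\eta=\sum\eta_i$ extends to a smooth family $\eta(t)\in\Har(D^{L_t})$. Differentiating the $\p$-equation at $t=0$ and using (\ref{rotate}), we get
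\[
\p\dot\eta_i+\ii\alpha_i''\wedge\eta_i=0 .
\]
So $\omega=\alpha_i''\wedge\eta_i$ is $\p$-exact, while $\omega^\dagger=-\alpha_i'\wedge\eta_i^\dagger$ is $\p$-closed. Let $\eta_i^\mu$, $1\le\mu\le2k_i$, be the components of $\eta_i$ in a unitary frame. Then
\[
0=-\int_\Theta\omega\wedge\omega^\dagger\wedge\Omega^{n-2}
=\int_\Theta\sum_\mu\alpha_i'\wedge\alpha_i''\wedge\eta_i^\mu\wedge(\eta_i^\mu)^\dagger\wedge\Omega^{n-2}.
\]
By (\ref{p3}), wherever $\alpha_i\neq0$, all the $\eta_i^\mu$ lie in the plane spanned by $\alpha_i'$ and $\alpha_i''$.

Consider a point of the nonempty open set $\{\det\eta\ne0\}$. There the $2n$ covectors $\eta_i^\mu$ are linearly independent. For each $i$ with $\alpha_i\ne0$, the $\eta_i^\mu$ must then span the plane above, and so these planes are linearly independent. In view of (\ref{trace}), there can be no such $i$. Thus every $\alpha_i$ vanishes on an open set.

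By (\ref{adjoint}), $\alpha_i'$ is annihilated by $\p$ and by its adjoint. It therefore solves a second order elliptic system with scalar principal symbol. Unique continuation \cite{Ar} gives $\alpha_i\equiv0$, and the filtration is a unitary flag. This settles case (a).

\subsection{Quotients of Lie Groups}

Assume (b). Let $\g$ be the Lie algebra of $G$, which is unimodular since $M$ is compact. Averaging over $M$ commutes with $d$ and with $I,J,K$, and so it produces a left-invariant HKT metric, as in \cite{FG}. The conclusion concerns only $\nabla$, so we may use this metric. In this subsection all forms are left-invariant.

Let $\ee=\g^{1,0}$. Then $\p$ is the Chevalley--Eilenberg differential of the Lie algebra $\ee$, and $\Omega$ is a symplectic form on $\ee$. By Stokes' theorem $\p$ vanishes in degree $2n-1$, which means that $\ee$ is unimodular. A unimodular symplectic Lie algebra is solvable \cite{Chu}, so $\ee$ is solvable.

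\begin{lemma}\label{solvable}
The Lie algebra $\g$ is solvable.
\end{lemma}
{\it Proof.} Let $0\ne w\in\Lambda^{2n}\ee$. Consider the holomorphic map $a\mapsto w\wedge a\bar w$ on the connected adjoint group of $\gc$. Since $\g$ and $\ee$ are unimodular, this map is constant on $\exp(\ee)\exp(\bar\ee)$. That set contains a neighborhood of the identity, so the map is constant. Hence $\ee+a\bar\ee=\gc$ for all $a$. Maximal solvable subalgebras of $\gc$ are conjugate, so for some $a$ one of them contains both $\ee$ and $a\bar\ee$. Q.E.D.

\begin{lemma}\label{weights}
There is a decomposition $\ee^*=\bigoplus_\beta U_\beta$, indexed by real forms $\beta\in\g^*$ with $\beta',\beta''\in U_0$, such that
\begin{equation}\label{weight}
\p\xi=\ii\beta'\wedge\xi,\qquad\pj\xi=\ii\beta''\wedge\xi\qquad\text{for }\xi\in U_\beta .
\end{equation}
Moreover $U_\beta^\dagger=U_{-\beta}$, and $U_0$ is the kernel of both $\p$ and $\pj$ on $\ee^*$.
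\end{lemma}
{\it Proof.} Let $jx=J\bar x$ for $x\in\ee$. Since $\Omega(x,jx)>0$ for $x\ne0$, the form $\Omega$ is nondegenerate on every $j$-stable subspace.

We claim that if $\mathfrak u\subset\ee$ is a unimodular $j$-stable subalgebra, say of dimension $2m$, then $[\mathfrak u,\mathfrak u]$ is $j$-stable. The operators $\p,\dagger,\pj$ descend to $\Lambda\mathfrak u^*$, where exact forms of top degree vanish. Let $\xi\in\mathfrak u^*$ be $\p$-closed, and put $\omega=\pj\xi$. Then $\omega\wedge\Omega^{m-1}=0$. If $m\ge2$, then also $\omega\wedge\omega^\dagger\wedge\Omega^{m-2}=0$, as in Lemma \ref{hodge}. Hence $\omega=0$, so $\p\xi^\dagger=0$. The claim follows, since the $\p$-closed forms are the annihilator of $[\mathfrak u,\mathfrak u]$.

Apply the claim to $\ee$, and then to the nilpotent algebra $\nn=[\ee,\ee]$. We find that $\Omega$ is nondegenerate on $[\nn,\nn]$. Now argue as Benson and Gordon do in \cite{BG}. If $[\nn,\nn]\ne0$, it contains a nonzero central element $z$ of $\nn$. But $\p\Omega=0$ gives $\Omega(z,[\nn,\nn])=0$. So $\nn$ is abelian.

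Let $\ab$ be the $\Omega$-orthogonal complement of $\nn$; it is $j$-stable. For $x\in\ab$, the equation $\p\Omega=0$ says that ${\rm ad}_x$ is skew with respect to $\Omega$. It preserves $\nn$, hence also $\ab$, and so $[\ab,\ab]\subset\ab\cap\nn=0$. Write $\ee^*=\ab^*\oplus\nn^*$. Then $U_0=\ab^*$ is the kernel of $\p$, and by (\ref{rules}) also of $\pj$. Choose a basis $a_\nu,a_\nu^\dagger$ of $\ab^*$. For $\xi\in\nn^*$ we have
\[
\p\xi=\sum_\nu\big(a_\nu\wedge A_\nu\xi+a_\nu^\dagger\wedge B_\nu\xi\big),
\]
where the $A_\nu,B_\nu$ commute with one another and are skew with respect to $\Omega$. Such an operator $A$ satisfies $(A\xi)^\dagger=-A^*\xi^\dagger$, where $A^*$ is the Hermitian adjoint. By (\ref{rules}),
\[
\pj\xi=\sum_\nu\big(a_\nu\wedge B_\nu^*\xi-a_\nu^\dagger\wedge A_\nu^*\xi\big).
\]
Fix $\nu$ and drop it from the notation. The coefficient of $a\wedge a^\dagger$ in $\p\pj+\pj\p=0$ gives $[A,A^*]+[B,B^*]=0$. Using $[A,B]=0$ and the Jacobi identity, we obtain
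\[
-\|[A,A^*]\|^2=\tr\big([A,A^*][B,B^*]\big)=\|[A^*,B]\|^2 .
\]
Hence all the $A_\nu,B_\nu$ are normal, and they can be diagonalized simultaneously. On a common eigenvector, $\p\xi=c\wedge\xi$ and $\pj\xi=-c^\dagger\wedge\xi$ with $0\ne c\in\ab^*$. Writing $c=\ii\beta'$ with $\beta$ real gives (\ref{weight}). The relation $U_\beta^\dagger=U_{-\beta}$ follows from (\ref{rules}). Q.E.D.

\medskip
Let $W_\beta=\{\sigma\in\gc^*:\sigma',\sigma''\in U_\beta\}$. Then $\gc^*=\bigoplus W_\beta$, each $W_\beta$ is stable under $I,J,K$, and $\bar W_\beta=W_{-\beta}$. We call $\beta$ the weight, and extend it additively to exterior products. The maps $\Rz$ preserve weights. Let $\delta$ be the derivation of $\Lambda\gc^*$ given by
\[
\delta\sigma=d\sigma-\ii\beta\wedge\sigma\qquad\text{for }\sigma\in W_\beta .
\]
By (\ref{rules}) and (\ref{weight}), $\Rz\delta\sigma=0$ for all $\zeta$. So $\delta\sigma$ is fixed by $I,J,K$.

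\begin{lemma}\label{shadow}
There is a basis $\sigma_1,\dots,\sigma_{4n}$ of $\gc^*$ such that $\sigma_k\in W_{\beta_k}$, $d\beta_k=0$, and $\delta\sigma_k$ is an element of weight $\beta_k$ in $\Lambda^2\langle\sigma_1,\dots,\sigma_{k-1}\rangle$.
\end{lemma}
{\it Proof.} The closed $1$-forms lie in $W_0$, and we begin with a basis of them. Suppose that the forms constructed so far span $S\ne\gc^*$. On the part of $\Lambda S$ of weight $\beta$ we have $d=\delta+\ii\beta\wedge$, with $\beta$ closed. Thus $\delta^2=0$ on $\Lambda S$, and $(\Lambda S,\delta)$ is the Chevalley--Eilenberg complex of a nilpotent Lie algebra.

The annihilator of $S$ is an ideal contained in $[\gc,\gc]$. By Lemma \ref{solvable} and Lie's theorem, the coadjoint action on $\gc^*/S$ has an eigenvector. This gives $\sigma\notin S$ and a closed $1$-form $\chi$ with
\[
\varrho:=d\sigma-\chi\wedge\sigma\in\Lambda^2S .
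\]
The form $\varrho$ is closed under $d-\chi\wedge$, which acts in weight $\beta$ as $\delta+(\ii\beta-\chi)\wedge$. A nilpotent Lie algebra has no cohomology with coefficients in a nontrivial character \cite{Di}. Subtracting an element of $S$ from $\sigma$, we may therefore assume that $\varrho$ has no component of weight $\beta$ unless $\ii\beta=\chi$.

Write $\sigma=\sum\sigma_\beta$. Applying $\Rz$ to the definition of $\varrho$ and separating weights, we get
\begin{equation}\label{separate}
\Rz(\ii\beta-\chi)\wedge\Rz\sigma_\beta=0\quad\text{for all }\zeta,\qquad\text{if }\ii\beta\ne\chi .
\end{equation}
The first factor lies in $U_0$ and vanishes for at most one $\zeta$. The second lies in $U_\beta$. Hence $\sigma_\beta=0$ unless $\beta=0$ or $\ii\beta=\chi$. If $\chi=0$, then $\sigma$ can be taken as the next basis element. If $\chi\neq0$, then (\ref{separate}) gives
\begin{equation}\label{pencil}
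(\chi'+\zeta\chi'')\wedge(\sigma_0'+\zeta\sigma_0'')=0\quad\text{for all }\zeta .
\end{equation}

\noindent Case 1: $\chi'$ and $\chi''$ are independent. Then (\ref{pencil}) forces $\sigma_0$ to be a multiple of $\chi$. Subtracting it does not change $\varrho$. What remains is a form outside $S$ whose weight satisfies $\ii\beta=\chi$, and we take it as the next basis element.

\medskip
\noindent Case 2: $\chi'$ and $\chi''$ span a line. We show that this cannot occur. Here $\chi$ is not purely imaginary, so $\varrho=0$ and $\sigma=\sigma_0$. By (\ref{pencil}), $\sigma'$ and $\sigma''$ lie on the same line as $\chi'$ and $\chi''$. By (\ref{rotate}), the complex plane spanned by $\chi$ and $\sigma$ is then stable under $I,J,K$. Rotate the triple so that $\chi$ has type $(1,0)$. The plane is spanned by $\chi$ and $J\chi$, and the equation $d\sigma=\chi\wedge\sigma$ becomes $d(J\chi)=\chi\wedge J\chi$. Evaluate this on $(x,Jy)$, with $x,y\in\g^{1,0}$. Since $[x,Jy]=J\nabla_xy-\nabla_{Jy}x$, we obtain
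\[
\chi(\nabla_xy)=-\chi(x)\chi(y).
\]
Choose $y$ with $\chi(y)=1$. Then $\chi(x+\nabla_xy)=0$ for all $x\in\g^{1,0}$, so $\det(\iota+\p^\nabla y)\equiv0$. This contradicts (\ref{radiance}). Q.E.D.

\medskip
We can now construct the flag. For $x\in\g$, define $\rho(x)\in{\rm End}\,\g$ by $\sigma(\rho(x)y)=-\ii\beta(x)\sigma(y)$ for $\sigma\in W_\beta$. These operators are real, commute with $I,J,K$, and lie in the Lie algebra of a compact torus. The bracket dual to $\delta$ is
\[
[x,y]_0=[x,y]-\rho(x)y+\rho(y)x .
\]
By Lemma \ref{shadow}, it is a nilpotent Lie bracket and each $\rho(x)$ is a derivation of it. Also $[I_cx,I_cy]_0=[x,y]_0$. The terms $\mathfrak z_k$ of its ascending central series are therefore stable under $I,J,K$ and under $\rho$.

The operators $\nabla^0_x=\nabla_x-\rho(x)$ commute with $I,J,K$ and satisfy $\nabla^0_xy-\nabla^0_yx=[x,y]_0$. For $x\in\g^{0,1}$ and $y\in\g^{1,0}$ this gives $\nabla^0_xy=[x,y]_0^{1,0}$, so $\nabla^0_x\mathfrak z_k^{1,0}\subset\mathfrak z_{k-1}^{1,0}$. Applying $J$ and complex conjugation, we conclude that $\nabla_x^0\mathfrak z_k\subset\mathfrak z_{k-1}$ for all $x\in\g$. Thus the $\mathfrak z_k$ define parallel subbundles of $TM$. On $\mathfrak z_k/\mathfrak z_{k-1}$ the operator $\nabla_x$ acts as $\rho(x)$, so any hyperhermitian inner product preserved by the torus is parallel. This settles case (b), and Theorem \ref{structure} is proved. Q.E.D.

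\subsection{Completing the Proof of Theorem \ref{main}}

Lift $g$ and $F$ to the cover given by Theorem \ref{structure}. By Theorem \ref{estimate}, there is a unique pair $(\varphi,b)$ with $\sup\varphi=0$ which solves (\ref{qma}) there with exponent $F+b$. By uniqueness, $\varphi$ is invariant under the deck group and descends to $M$. Stokes' theorem gives
\[
e^b\int_\Theta e^F\Omega^n=\int_\Theta(\Omega+\p\pj\varphi)^n=\int_\Theta\Omega^n ,
\]
so $b=0$ by (\ref{normal}). Uniqueness on $M$ follows from uniqueness on the cover. Q.E.D.

\begin{remark}\label{open}
By Theorem \ref{main}(a), a counterexample to the conjecture would have to live on a compact HKT manifold with trivial canonical bundle for which the Zariski closure of the Obata holonomy has a noncompact simple factor. We know of no such manifold, but we have not shown that none exists.
\end{remark}

\end{document}
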